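\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newcommand{\qed}{\unskip\nobreak\hfill\mbox{ $\Box$}\par\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fc}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\lcm}{\operatorname{lcm}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}

\begin{document}

\title{A short proof of the irrationality\\ of some $p$-adic $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F.~Beukers proved three irrationality theorems for values of $p$-adic
Hurwitz series. They contain the irrationality of $\zeta_p(2)$ and
$\zeta_p(3)$ for $p=2,3$. We prove all three, under the same hypotheses,
by one elementary argument. A telescoping sum and Euler's beta integral
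take the place of the continued fractions, three-term recurrences and
differential equations.
\end{abstract}

\section{Introduction}

In 2005 Calegari \cite{Cal} found $p$-adic counterparts to Ap\'ery's
theorem $\zeta(3)\notin\Q$. With overconvergent modular forms he showed
that the Kubota--Leopoldt values $\zeta_2(2)$, $\zeta_2(3)$ and
$\zeta_3(3)$ are irrational. Soon afterwards Beukers \cite{Beu08} placed
these numbers in three infinite families, formed by the $p$-adic values
at rational points of
\begin{align*}
\Theta(x)&=\sum_{n\ge0}(2^{n+1}-2)B_n(-1/x)^{n+1},\\
R(x)&=\sum_{n\ge0}B_n(-1/x)^{n+1},\\
T(x)&=\sum_{n\ge0}(n+1)B_n(-1/x)^{n+2}.
\end{align*}
Here $t/(e^t-1)=\sum B_nt^n/n!$. His main results, Theorems 7.2, 9.2 and
11.2 of \cite{Beu08}, say that the value at $x=a/F$ is irrational when the
power of $p$ in $F$ is large enough compared with the rest of $F$.
Together they form Theorem \ref{main} below.

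The proof in \cite{Beu08} treats the series one at a time. Each has a
continued fraction, and Zeilberger's algorithm shows that certain
remainder sums satisfy its three-term recurrence. Sizes and denominators
of the convergents are then obtained from differential equations of order
two or three. Since then Lai \cite{Lai} has reproved $\zeta_2(3)\notin\Q$
by means of Volkenborn integrals and partial fractions. Bel \cite{Bel} and
Kawashima and Po\"els \cite{KP1,KP2} have extended Beukers' results to
linear independence statements, using more elaborate Pad\'e-type
approximations.

The proof given here handles the three series together. We make the number
in question the first term of a sequence $u_0,u_1,\ldots$ which satisfies
a recurrence of order \emph{one}, and which therefore has a closed form.
Then we replace $z^k$ by $u_k$ in $(1-z)^n$ or in the $n$-th Legendre
polynomial. By orthogonality the resulting number $\rho_n$ is
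$p$-adically small, and for suitable $n$ it is non-zero because one term
of its series dominates. If $u_0$ is rational, the closed form displays
the denominator of $\rho_n$ and gives $|\rho_n|=O(n^2)$. These facts are
incompatible. The only results quoted in the proof are the prime number
theorem and two classical inequalities for polynomials.

Section \ref{values} and the Appendix serve only to translate the theorem
into statements on $L$-values.

\medskip
{\bf Acknowledgements}.
Much is borrowed from earlier work. The numbers $\rho_n$ are the
remainders of \cite{Beu08}, so the approximations themselves are not new.
The factorial series of Section \ref{identities}, and the idea of proving
them by difference equations, are also from \cite{Beu08}, where
observations of H.~Cohen are credited. Binomial sums for the
approximations, of the shape that results from Proposition \ref{closed},
were found by Pr\'evost \cite{Pre} and Rivoal \cite{Riv}. They resemble
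Ap\'ery's sums, and Lemma \ref{denominators} is a version of the
denominator estimate in Ap\'ery's proof \cite{Poo}. The use of Legendre
polynomials is modelled on \cite{Beu79}. Non-vanishing by a $p$-adically
dominant term occurs in the work of Sprang \cite{Spr} and of Lai
\cite{Lai}, who also takes $n+1$ to be a prime power. What this paper
adds is the common derivation from the identity (\ref{symmetry}) and the
real estimate by moment sequences. These make the three-term recurrences
unnecessary.

\section{Arithmetic preliminaries}

Write $(x)_k=x(x+1)\cdots(x+k-1)$ and, in Diamond's notation \cite{Dia},
$$\fc{j}{x}=\frac{j!}{(x)_{j+1}}.$$
The letters $p,q$ denote primes and $v_q$ is the $q$-adic valuation. Fix
a positive integer $F$ with $r=v_p(F)\ge1$, and put
$$d_n=\lcm(1,\ldots,n),\qquad \mu_n=F^n\prod_{q|F}q^{v_q(n!)}.$$
The prime number theorem and the formula $v_q(n!)=n/(q-1)+O(\log n)$ give,
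as $n\to\infty$,
\begin{equation}\label{growth}
\begin{gathered}
\frac{\log d_n}{n}\to1,\qquad
\frac{\log\mu_n}{n}\to\log F+\sum_{q|F}\frac{\log q}{q-1},\\
\frac{\log|\mu_n|_p}{n}\to-r\log p-\frac{\log p}{p-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{denominators}
Suppose that $F\beta\in\Z$ and $\beta\notin\Z$. Then
$$\mu_n\frac{(\beta)_k}{k!}\in\Z\quad(0\le k\le n),\qquad
d_n\mu_n\frac{(\beta)_k}{k!}\fc{j}{\beta}\in\Z\quad(0\le j<k\le n).$$
\end{lemma}

{\bf Proof}. The first number is integral at the primes $q|F$ because
$F^k(\beta)_k\in\Z$. At any other prime we have $\beta\in\Z_q$, hence
$(\beta)_k/k!=\binom{\beta+k-1}{k}\in\Z_q$. For the second number put
$m=k-j-1$. Then
$$\frac{(\beta)_k}{k!}\fc{j}{\beta}
=\frac{(\beta+j+1)_m}{m!}\cdot\frac{j!\,m!}{k!}
=\frac{(\beta+j+1)_m}{m!}\int_0^1z^j(1-z)^m\,dz.$$
By the first part, $\mu_n$ clears the denominator of the first factor. The
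integrand lies in $\Z[z]$ and has degree less than $n$, so $d_n$ clears
the denominator of the integral.
\qed

\section{Factorial series identities}\label{identities}

\begin{proposition}\label{series}
The following hold in $\Q[[1/x]]$, and also in $\Q_p$ for every
$x\in\Q_p$ with $|x|_p>1$:
\begin{equation}\label{difference}
\begin{gathered}
\Theta(x+1)+\Theta(x)=-2/x^2,\qquad R(x+1)-R(x)=1/x^2,\\
T(x+1)-T(x)=-2/x^3,
\end{gathered}
\end{equation}
and
\begin{equation}\label{factorial}
\begin{gathered}
\Theta(x)=\sum_{j\ge0}\fc{j}{x}\fc{j}{1-x},\qquad
R(x)=-\sum_{j\ge0}\frac1{j+1}\fc{j}{x},\\
T(x)=-\sum_{j\ge0}\frac1{j+1}\fc{j}{x}\fc{j}{1-x}.
\end{gathered}
\end{equation}
\end{proposition}

{\bf Proof}. We first work formally. Consider the linear map
$\sum c_nt^n/n!\mapsto\sum c_n(-1/x)^{n+1}$. It turns multiplication by
$e^t$ into the shift $x\mapsto x+1$, because
$(-1/(x+1))^{k+1}=\sum_n\binom nk(-1/x)^{n+1}$. It sends $t$,
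$-2t/(e^t+1)$ and $t/(e^t-1)$ to $1/x^2$, $\Theta$ and $R$ respectively.
This gives the first two equations in (\ref{difference}), and the third
follows from $T=R'$.

Each of these equations has only one solution without constant term.
Indeed, if $D$ has leading term $cx^{-m}$ with $m\ge1$, then
$D(x+1)+D(x)$ and $D(x+1)-D(x)$ have leading terms $2cx^{-m}$ and
$-mcx^{-m-1}$. So it is enough to check that the sums in
(\ref{factorial}) satisfy (\ref{difference}). With
$V_j=j!/(1+x)_j$ and $W_j=j!^2/((1+x)_j(1-x)_j)$ we have
$$V_j-V_{j+1}=\frac{x\,j!}{(1+x)_{j+1}},\qquad
W_{j+1}-W_j=\frac{x^2\,j!^2}{(1+x)_{j+1}(1-x)_{j+1}},$$
and therefore
\begin{align*}
\fc{j}{x}-\fc{j}{x+1}&=\frac{j+1}{x^2}\,(V_j-V_{j+1}),\\
\fc{j}{x}\fc{j}{1-x}&=\frac{x+(j+1)}{x^3}\,(W_{j+1}-W_j),\\
\fc{j}{x+1}\fc{j}{-x}&=\frac{x-(j+1)}{x^3}\,(W_{j+1}-W_j).
\end{align*}
For $R$, divide the first line by $j+1$. For $\Theta$, add the last two
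lines. For $T$, subtract them and divide by $j+1$. In each case the sum
over $j$ telescopes, with $V_0=W_0=1$ and $V_j,W_j\to0$, and we obtain
(\ref{difference}).

Now let $|x|_p>1$. In the $j$-th term of each sum in (\ref{factorial}),
the coefficient of $x^{-m}$ lies in $(j+1)^{-1}\Z$ and vanishes unless
$j<m$. Its $p$-adic absolute value is thus at most $m$. So the double
series over $j$ and $m$ converges in $\Q_p$ and can be summed in either
order, which gives (\ref{factorial}). Since $V_j,W_j\to0$ in $\Q_p$ as
well, the same telescoping gives (\ref{difference}).
\qed

We write $\Theta_p(x),R_p(x),T_p(x)$ for the $p$-adic values. The formula
for $\Theta$ appears with the opposite sign in \cite{Beu08}, which has no
effect on irrationality.

\section{Some $p$-adic $L$-values}\label{values}

Let $\chi_5,\chi_8$ be the even primitive characters modulo $5$ and $8$.
The functions $H_p$, $L_p$, $\zeta_p$ and the character $\omega$ are
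defined in the Appendix.

\begin{proposition}\label{Lvalues}
We have
$$\begin{array}{ll}
\Theta_2(1/2)=-8\zeta_2(2),&\Theta_2(1/4)=-16L_2(2,\chi_8),\\[3pt]
\Theta_3(2/3)=3R_3(1/3)=-\frac{27}{2}\zeta_3(2),&\\[3pt]
T_2(1/4)=64\zeta_2(3),&T_3(1/3)=27\zeta_3(3),\\[3pt]
T_2(1/8)=256(\zeta_2(3)+L_2(3,\chi_8)),&
T_2(3/8)=256(\zeta_2(3)-L_2(3,\chi_8)),\\[3pt]
T_5(1/5)=\frac{125}{2}(L_5(3,\chi_5)+\zeta_5(3)),&
T_5(2/5)=\frac{125}{2}(L_5(3,\chi_5)-\zeta_5(3)).
\end{array}$$
\end{proposition}

{\bf Proof}. By (\ref{factorial}), $\Theta_p$ and $T_p$ are invariant
under $x\mapsto1-x$. Since $B_1=-1/2$ and $B_3=B_5=\cdots=0$, we have
$R_p(x)+R_p(-x)=-1/x^2$. Hence $R_p(1-x)=-R_p(x)$ by (\ref{difference}).
For even $\chi$ we can now pair $a$ with $F-a$ in the formulas of the
Appendix, and get
\begin{align*}
L_p(2,\chi)&=-2F^{-2}\sum\chi(a)\omega(a)R_p(a/F),\\
L_p(3,\chi)&=F^{-3}\sum\chi(a)\omega(a)^2T_p(a/F),
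\end{align*}
with sums over $0<a<F/2$, $p\nmid a$. Take $F=3,4,5,8$. The second
formula gives the values of $T$. The first gives those of $\Theta$,
because $\Theta(x)=R(x/2)-2R(x)$ implies
$\Theta_2(1/2)=R_2(1/4)$, $\Theta_3(2/3)=3R_3(1/3)$ and
$2\Theta_2(1/4)=\Theta_2(1/4)+\Theta_2(3/4)=R_2(1/8)+R_2(3/8)$.
\qed

\section{The approximations}

Let $x=a/F$, where $a$ is an integer prime to $p$. The three cases differ
only in the following data.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\xi&\ell&s&K(j,k)&P_n(z)\\ \hline
\Theta_p(x)&2&2&\binom{j+k}{k}&(1-z)^n\\
-R_p(x)&1&2&1/(j+k+1)&\frac1{n!}\frac{d^n}{dz^n}\bigl(z^n(1-z)^n\bigr)\\
-T_p(x)&2&3&1/(j+k+1)&\frac1{n!}\frac{d^n}{dz^n}\bigl(z^n(1-z)^n\bigr)
\end{array}$$
Write $P_n(z)=\sum_{k=0}^nc_{n,k}z^k$, so that $c_{n,k}\in\Z$. Put $x_1=x$,
$x_2=1-x$ and define
$$g_j=\prod_{i=1}^{\ell}\fc{j}{x_i},\qquad
u_k=\sum_{j\ge0}g_jK(j,k),\qquad
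\rho_n=\sum_{k=0}^nc_{n,k}u_k.$$
The series for $u_k$ converges in $\Q_p$, since
\begin{equation}\label{size}
|g_j|_p=\bigl(p^{-r(j+1)}|j!|_p\bigr)^{\ell}\le|\mu_j|_p^{\ell},
\qquad |K(j,k)|_p\le j+k+1.
\end{equation}
Formula (\ref{factorial}) says that $u_0=\xi$.

\begin{proposition}\label{closed}
For all $k\ge0$ we have
$$u_k=h_k\Bigl(\xi-(-1)^{\ell}\sum_{j=0}^{k-1}\gamma_j\Bigr),$$
where
$$h_k=\prod_{i=1}^{\ell}\frac{(1-x_i)_k}{k!},\qquad
\gamma_j=K(0,j)\prod_{i=1}^{\ell}\fc{j}{1-x_i}.$$
\end{proposition}

{\bf Proof}. Let $A(t)=\prod_{i=1}^{\ell}(t+x_i)$. We claim that
\begin{equation}\label{symmetry}
\begin{split}
&A(j)K(j,k)-(j+1)^{\ell}K(j+1,k)\\
&\qquad=A(-1-k)K(j,k)-(-1-k)^{\ell}K(j,k+1).
\end{split}
\end{equation}
As $A(j)-A(-1-k)=(j+k+1)(j-k)^{\ell-1}$, this amounts to
$$(j+k+1)(j-k)^{\ell-1}K(j,k)=(j+1)^{\ell}K(j+1,k)-(-1-k)^{\ell}K(j,k+1).$$
Both sides equal $(j-k)(j+k+1)!/(j!\,k!)$ in the case of $\Theta$, they
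equal $1$ in the case of $R$, and they equal $j-k$ in the case of $T$.

Multiply (\ref{symmetry}) by $g_j$ and sum over $j\ge0$. The left side
telescopes, because $(j+1)^{\ell}g_j=A(j+1)g_{j+1}$. Since $A(0)g_0=1$, we
find
$$K(0,k)=A(-1-k)u_k-(-1-k)^{\ell}u_{k+1}.$$
Now divide by
$$A(-1-k)h_k=(-1-k)^{\ell}h_{k+1}
=(-1)^{\ell}\prod_{i=1}^{\ell}\frac{(1-x_i)_{k+1}}{k!}.$$
This gives $(-1)^{\ell}\gamma_k=u_k/h_k-u_{k+1}/h_{k+1}$, and summation
completes the proof.
\qed

We also need a few standard properties of $P_n$.

\begin{lemma}\label{polynomials}
Put $K_n(j)=\sum_kc_{n,k}K(j,k)$. Then $K_n(j)=0$ for $0\le j<n$, and
$K_n(n)$ is the reciprocal of an integer. On $[0,1]$ we have $|P_n|\le1$
and $|P_n'|\le2n^2$.
\end{lemma}

{\bf Proof}. In the case of $\Theta$, the number $K_n(j)$ is the
coefficient of $t^j$ in $(1+t)^jP_n(1+t)=(1+t)^j(-t)^n$, which is
$(-1)^n\binom jn$. In the other cases $n$ partial integrations give
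$$K_n(j)=\int_0^1z^jP_n(z)\,dz=(-1)^n\binom jn\int_0^1z^j(1-z)^n\,dz.$$
This vanishes for $j<n$, and $1/K_n(n)=(-1)^n(2n+1)\binom{2n}{n}$.

The bound $|P_n|\le1$ is obvious for $(1-z)^n$ and classical for the
Legendre polynomial \cite[\S7.21]{Sze}. Markov's inequality
\cite[\S5.1]{BE} states that $\max_{[0,1]}|P'|\le2n^2\max_{[0,1]}|P|$ for
every real polynomial $P$ of degree $n$. It gives the last bound.
\qed

\section{Application}

\begin{proposition}\label{estimates}
Suppose that $0<x<1$ and that $\xi$ is rational, with denominator $b$.
Then for $n\ge1$,
\begin{enumerate}
\item the number $b\,d_n^s\mu_n^{\ell}\rho_n$ is an integer;
\item $|\rho_n|\le|\xi|+2\gamma_0n^2$;
\item if $p^{r\ell}\ge3$ and $n+1$ is a power of $p$, then
$0<|\rho_n|_p\le(2n+1)|\mu_n|_p^{\ell}$.
\end{enumerate}
\end{proposition}

{\bf Proof}. (1) Apply Lemma \ref{denominators} with $\beta=1-x_i$, and
note that $d_n^{s-\ell}K(0,j)\in\Z$ for $j<n$. It follows that
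$\mu_n^{\ell}h_k$ is an integer for $k\le n$, and that
$d_n^s\mu_n^{\ell}h_k\gamma_j$ is an integer for $j<k\le n$. By
Proposition \ref{closed}, $b\,d_n^s\mu_n^{\ell}u_k\in\Z$ for all $k\le n$.

(2) Proposition \ref{closed} is now an identity between rational numbers,
so we may read it in $\R$. By a moment sequence we mean a sequence
$\int z^k\,d\nu(z)$, $k\ge0$, where $\nu$ is a finite positive measure on
$[0,1]$. The termwise product of two moment sequences is again one: take
the image of the product measure under multiplication. Both $1$ and
$1/(k+1)$ are moment sequences. For $0<\beta<1$ the beta integral gives
two more,
\begin{align*}
\frac{(\beta)_k}{k!}&=\frac1{\Gamma(\beta)\Gamma(1-\beta)}
\int_0^1z^{k+\beta-1}(1-z)^{-\beta}\,dz,\\
\fc{k}{\beta}&=\int_0^1z^k(1-z)^{\beta-1}\,dz.
\end{align*}
Hence $h_k=\int w^k\,d\eta(w)$ and $\gamma_j=\int z^j\,d\nu(z)$, with
positive measures $\eta,\nu$ on $[0,1]$ of total mass $h_0=1$ and
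$\gamma_0$. Insert this in Proposition \ref{closed}, multiply by
$c_{n,k}$ and sum over $k$. The result is
$$\rho_n=\xi\int P_n(w)\,d\eta(w)
-(-1)^{\ell}\iint\frac{P_n(w)-P_n(wz)}{1-z}\,d\eta(w)\,d\nu(z),$$
where the quotient is a polynomial in $w$ and $z$. By Lemma
\ref{polynomials} and the mean value theorem, the two integrands are
bounded in absolute value by $1$ and $2n^2$.

(3) Lemma \ref{polynomials} and (\ref{size}) show that
$$\rho_n=\sum_{j\ge n}g_jK_n(j),\qquad |K_n(j)|_p\le j+n+1,\qquad
|K_n(n)|_p\ge1.$$
Let $m\ge1$. The integer $(n+m)!/n!$ is divisible by $n+1$, which is a
power of $p$. So (\ref{size}) gives
$|g_{n+m}|_p\le3^{-m}(n+1)^{-1}|g_n|_p$, and
$$|g_{n+m}K_n(n+m)|_p\le\frac{2n+m+1}{3^m(n+1)}\,|g_n|_p
\le\frac{m+1}{3^m}\,|g_n|_p<|g_nK_n(n)|_p.$$
Thus the first term of the series dominates, and
$|\rho_n|_p=|g_nK_n(n)|_p$. This is non-zero and at most
$(2n+1)|\mu_n|_p^{\ell}$.
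\qed

\begin{theorem}[Beukers]\label{main}
Let $p$ be a prime, $F$ a positive integer with $r=v_p(F)\ge1$, and $a$ an
integer prime to $p$. Put
$$\delta=2r\log p+\frac{2\log p}{p-1}-\log F-\sum_{q|F}\frac{\log q}{q-1}.$$
Then
\begin{enumerate}
\item[\rm(A)] $\Theta_p(a/F)$ is irrational if $\delta>1$;
\item[\rm(B)] $R_p(a/F)$ is irrational if $\delta>2$;
\item[\rm(C)] $T_p(a/F)$ is irrational if $\delta>3/2$.
\end{enumerate}
\end{theorem}

{\bf Proof}. In each case the hypothesis reads $\delta>s/\ell$. It implies
$p^{r\ell}\ge3$, since otherwise $\ell=1$, $p^r=2$ and
$\delta\le2\log2<2$. By (\ref{difference}), reducing $a$ modulo $F$ does
not affect the rationality of the value. So we may assume that
$0<a/F<1$.

Suppose that $\xi$ is rational with denominator $b$, and let $n+1$ run
through $p,p^2,p^3,\ldots$\,. By Proposition \ref{estimates},
$N=b\,d_n^s\mu_n^{\ell}\rho_n$ is a non-zero integer and
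$$1\le|N|\,|N|_p\le Cn^3\,d_n^s\,\mu_n^{\ell}\,|\mu_n|_p^{2\ell},$$
with $C$ independent of $n$. According to (\ref{growth}) the right side is
$\exp((s-\ell\delta)n+o(n))$. This tends to $0$, a contradiction.
\qed

\begin{corollary}
The numbers $\zeta_2(2)$, $\zeta_3(2)$, $L_2(2,\chi_8)$, $\zeta_2(3)$,
$\zeta_3(3)$, $\zeta_2(3)\pm L_2(3,\chi_8)$ and
$\zeta_5(3)\pm L_5(3,\chi_5)$ are irrational. So are
$\omega(a)^{-1}H_p(2,a,F)$ and $\omega(a)^{-2}H_p(3,a,F)$ whenever $F>2$ is
a power of $p$ and $p\nmid a$.
\end{corollary}

{\bf Proof}. For $F=p^r$ we have $\delta=\log F+(\log p)/(p-1)$. This
exceeds $1$ for $F\ge2$, exceeds $3/2$ for $F\ge3$, and exceeds $2$ for
$F\ge4$. Theorem \ref{main}, Proposition \ref{Lvalues} and formula
(\ref{hurwitz}) below now cover everything except $H_3(2,a,3)$. For that
case note that $R_3(a/3)$ differs from $\pm R_3(1/3)=\pm\Theta_3(2/3)/3$ by
a rational number.
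\qed

\section{Appendix: $p$-adic $L$-series}

Our conventions are those of \cite{Beu08} and \cite[Ch.~5]{Was}. For an
integer $a$ prime to $p$, let $\omega(a)\in\Z_p$ be the root of unity
congruent to $a$ modulo $p$, or modulo $4$ if $p=2$. Put
$\langle a\rangle=a/\omega(a)$. For $p|F$ and an integer $s\ge2$, the
$p$-adic Hurwitz series is
$$H_p(s,a,F)=\frac{\langle a\rangle^{1-s}}{F(s-1)}
\sum_{j\ge0}\binom{1-s}{j}B_j\Bigl(\frac Fa\Bigr)^j.$$
Since $\binom{-1}{j}=(-1)^j$ and $\binom{-2}{j}=(-1)^j(j+1)$, we have
\begin{equation}\label{hurwitz}
H_p(2,a,F)=-\frac{\omega(a)}{F^2}R_p(a/F),\qquad
H_p(3,a,F)=\frac{\omega(a)^2}{2F^3}T_p(a/F).
\end{equation}
Let $\chi$ be a primitive Dirichlet character, and let $F$ be any common
multiple of its conductor and of $p$ (of $4$ if $p=2$). By
\cite[Theorem 5.11]{Was} the Kubota--Leopoldt $L$-function is given by
$$L_p(s,\chi)=\sum_{1\le a\le F,\ p\nmid a}\chi(a)H_p(s,a,F).$$
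For the trivial character it is written $\zeta_p(s)$.

\end{document}
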